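\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Def}[subsection]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\grb}{\mathfrak{b}}
\newcommand{\gro}{\mathfrak{o}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\gr}{{\mathrm{gr}}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Str}{Str}
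\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Arg}{\mathbf{Arg}}

\begin{document}

\title[The torsion quadratic form of an equivariant family]{The Torsion Quadratic Form of an Equivariant Family of Flat Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the torsion quadratic form of Braverman and Kappeler to fiber bundles on which a finite group acts. For a pair of equivariant flat vector bundles with the same isotropy representations, the extension takes values in a torsor over the equivariant $K$-theory of the base with coefficients in $\CC/\ZZ$. We prove that it equals a combinatorial invariant, computed from weighted Laplacians on any equivariant triangulation. The flat bundles need not be unitary or acyclic, and no bilinear form or fiberwise Morse function is required. As applications we prove the equivariant version of the Cappell-Miller conjecture for an arbitrary flat bundle and obtain a finite formula for differences of equivariant analytic torsion forms.
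\end{abstract}
\maketitle

\section{Introduction}

Let $(E,\n)$ be a flat complex vector bundle over a closed oriented manifold $M$ of dimension $2r-1$. Using the square $\calB^2$ of the odd signature operator, Braverman and Kappeler \cite{BK} defined a quadratic form $\tau$ on $\Det H^\bullet(M,E)$, dual to the analytic torsion of Cappell and Miller. They conjectured that $\tau$ is combinatorial, and proved \cite[Theorem~4.8]{BK} that
\begin{equation}\label{E:BK}
 \tau(\rho_{\eps,\gro})\ =\ R\cdot e^{2\pi i\langle\Arg_\n,c(\eps)\rangle}.
\end{equation}
Here $\rho_{\eps,\gro}$ is the Farber-Turaev torsion \cite{FT}, and the exponential is the determinant of the monodromy along the characteristic class of the Euler structure $\eps$. The factor $R$ is an undetermined number of modulus one, locally constant in $\n$. Cappell and Miller \cite[\S9]{CM} later proved the comparison theorem for all flat bundles by adapting the Witten deformation argument of Su and Zhang \cite{SZ}; see also \cite{BH}.

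For the real Ray-Singer torsion, the comparison theorem has been developed in two further directions. Actions of finite groups were treated by Lott-Rothenberg \cite{LR}, L\"uck \cite{Lu}, and Bismut-Zhang \cite{BZ}. Su \cite{Su} obtained a complex valued analogue for bundles with an invariant non-degenerate symmetric bilinear form. For fiber bundles, Bismut and Lott \cite{BL} defined analytic torsion forms. These were computed by Bismut-Goette \cite{BG} and Goette \cite{Go} in the presence of a fiberwise Morse function, and \cite{BG} includes group actions. Non-equivariant comparison theorems without a Morse function are due to Puchol-Zhang-Zhu \cite{PZZ} and Puchol-Yan \cite{PY}.

In this paper we extend \eqref{E:BK} in both directions at once, with no undetermined factor. Let a finite group $G$ act on a smooth fiber bundle $p:X\to B$ of closed manifolds. The action may have fixed points and may move the base. The fibers may have any dimension and need not be orientable. Let $E=(E_1,E_0)$ be a pair of equivariant flat bundles on $X$ which are \emph{locally isomorphic}: their fibers at each point are isomorphic as representations of its stabilizer. We define an analytic torsion $\tau_\an(E)$ and, for each equivariant triangulation $K\to L$ of $p$, a combinatorial torsion $\tau_K(E)$. Both lie in a torsor over $K^0_G(B;\CC/\ZZ)$, which replaces the determinant line. Our main result, Theorem~\ref{T:main}, is the equality
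\begin{equation}\label{E:main}
 \tau_\an(E)\ =\ \tau_K(E).
\end{equation}

The right hand side is explicit. Over a simplex $\sigma$ of $L$ with barycentric coordinates $t_v$, consider the following matrix of differential forms, acting on the cochains of $p^{-1}(\sigma)$:
\[
 \DD\ =\ -\Big(\sum_x t_{p(x)}(e_x^*-e_x)+2\sum_v\frac{dt_v}{t_v}\,N_v\Big)^2 .
\]
Here $e_x$ adds the vertex $x$ to a simplex, and $N_v$ counts the vertices over $v$. When $\log\DD$ is defined, $\tau_K(E)$ is represented by
\begin{equation}\label{E:T}
 \calT\ =\ \sum_{k\ge0}\frac{k!}{(2k)!}\,\Str\big(N\,\DD^k\log\DD\big)_{[2k]}.
\end{equation}
In this formula $N$ is the degree of a cochain, the subscript is the form degree, and $\Str$ is the difference of the equivariant supertraces for $E_1$ and $E_0$. The equality \eqref{E:main} itself needs no assumption on the spectrum.

Over a point we also remove the restriction to pairs. If $G$ acts on $M$ preserving the orientation, then the torsion quadratic form of \emph{every} equivariant flat bundle is combinatorial, including its sign (Theorem~\ref{T:point}). This is the Cappell-Miller conjecture for the orbifold $M/G$. For trivial $G$ it recovers the theorem of \cite{CM} and the value of $R$ in \eqref{E:BK}. For unitary bundles, \eqref{E:main} gives a finite formula for differences of the equivariant torsion forms of \cite{BG} (Corollary~\ref{C:BL}).

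Over a general base our result is relative. One should not expect an absolute combinatorial formula there, since torsion forms distinguish smooth bundles which are homeomorphic \cite{Go}. We do not compare $\tau_K$ with the Igusa-Klein torsion.

The proof uses no Morse theory. We show that the mapping cone of the Whitney map has a spectral gap, uniformly under subdivision, and deduce that its torsion tends to zero. Subtracting two flat bundles to cancel local terms goes back to Ray and Singer \cite{RS}. Whitney forms and local parametrices are the basis of M\"uller's proof \cite{Mu}. The torsion of the mapping cone is the relative torsion of Carey, Mathai, and Mishchenko, cf. \cite{BFK}. Our description of $K$-theory with coefficients follows Karoubi \cite{Ka} and Lott \cite{Lo}.

\section{The de Rham and the Simplicial Bicomplexes}

In this section we attach two pairs of flat superconnections to $p$ and $E$, and construct the trace with which their torsions will be computed. All bundles, operators, and auxiliary choices are understood to be equivariant.

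\subsection{Triangulations}
A \emph{triangulation of $p$} consists of equivariant smooth triangulations $|K|\to X$ and $|L|\to B$ for which $p$ is simplicial. We assume that the vertices of each simplex are ordered compatibly with faces, with $G$, and with $p$. This holds after a derived subdivision, and implies that the stabilizer of a simplex fixes it pointwise.

For $n$ a power of $2$, let $K^{(n)}\to L^{(n)}$ be the $n$-fold edgewise subdivision \cite{EG}. It is again a triangulation of $p$. Its simplices, dilated by $n$, have finitely many shapes, and the degrees of its vertices are bounded independently of $n$.

For trivial $G$ the next lemma is due to Putz \cite{Pu}.

\begin{Lem}
The bundle $p$ has a triangulation.
\end{Lem}
\begin{proof}
Compact $G$-manifolds, with or without boundary, have equivariant smooth triangulations \cite{Il}. Secant approximations on edgewise subdivisions converge in the piecewise $C^1$ topology, and piecewise smooth embeddings are open in this topology \cite[\S\S8--9]{Mk}.

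Embed $B$ in a representation of $G$, with tubular neighborhood $\pi:O\to B$. A secant approximation of a triangulation of $B$ gives an invariant polyhedron $|L|\subset O$ such that $\pi:|L|\to B$ is a triangulation. Let $q:\pi^*X\to O$ be the induced bundle. Let $\phi$ triangulate its part over a closed tubular neighborhood containing $|L|$ in its interior, and let $q_n$ be the secant approximations of $q\phi$. Using a connection, define $\phi_n(z)$ by transporting $\phi(z)$ along the segment from $q\phi(z)$ to $q_n(z)$.

Then $q\phi_n=q_n$ and $\phi_n\to\phi$. For large $n$, the map $\phi_n$ is therefore an embedding whose image contains $q^{-1}|L|\simeq X$. Thus $q_n^{-1}|L|\to|L|$ is a piecewise linear model of $p$. Decompose both polyhedra invariantly into convex cells so that cells map onto cells, and take compatible derived subdivisions.
\end{proof}

A differential form on a polyhedron will mean a compatible family of smooth forms on the closed simplices of some linear subdivision. Set $\Omega_G(B)=\big(\bigoplus_{g\in G}\Omega(B^g)\big)^G$. We use all constructions over $B\times[0,1]$ as well as over $B$.

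\subsection{The de Rham bicomplex}\label{SS:dR}
Fix a Riemannian metric on $X$. Let $V$ be the bundle over $B$ with fibers $\Omega^\bullet(X_b)$. As in \cite{BL}, the exterior differential of $X$ is a flat superconnection $A'$ on $V$, and we denote its adjoint by $A''$. Both are differential operators, so they can be coupled to $E_i$ by means of local flat frames. No metric on $E_i$ is used.

Let $\pa$ and $\delta$ be the components of $A'$ and $A''$ of form degree zero, and put $\Delta=[\pa,\delta]$. The cohomology bundles of $\pa$ and $\delta$ are the flat bundles
\begin{equation}\label{E:H}
 H'=H^\bullet(X_b,E_i),\qquad H''=H^\bullet(X_b,E_i^*)^*.
\end{equation}

Choose $r_0>0$ smaller than the convexity radius of $X$. We also require that, whenever $\operatorname{dist}(x,gx)<r_0$, both points lie in a convex ball centered at a fixed point of $g$. Call an operator \emph{scalar} if it acts with trivial coefficients. Call it \emph{short} if, in addition, its kernel is supported at distance less than $r_0$ from the diagonal. Multiplying the kernel of a short operator $P$ by parallel transport gives an operator $P\otimes E_i$. This operation respects products of total propagation less than $r_0$.

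If a short operator $P$ is of trace class and has a continuous kernel, then the ordinary supertraces satisfy
\begin{equation}\label{E:local}
 \str(g\,P\otimes E_1)\ =\ \str(g\,P\otimes E_0)\qquad\text{over }B^g.
\end{equation}
Indeed, $E_i$ enters the integrand only through the trace of $g$ at a nearby fixed point.

Let $\calA$ be the algebra of pairs $P_i=P\otimes E_i+S_i$, $i=0,1$, of families of operators with coefficients in forms on $B$. Here $P$ is a short pseudodifferential operator of type $(1,0)$ and any order, and the $S_i$ are smoothing. Let $\calK$ be the ideal of pairs of smoothing operators. By \eqref{E:local}, the formula
\begin{equation}\label{E:Str}
 \Str(P_1,P_0)\ =\ \big(\str gS_1-\str gS_0\big)_{g\in G}\ \in\ \Omega_G(B)
\end{equation}
does not depend on $P$. It remains valid if the $S_i$ merely have sufficiently negative order. Since $P$ can be given arbitrarily small propagation, $\Str$ vanishes on supercommutators.

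Outside a disk, the spectrum of $\Delta$ lies in a narrow sector around the positive axis. The scalar parametrix of $\Delta-z$ with parameter \cite{Sh} can be made short and coupled to $E_i$. So the resolvent lies in $\calA$, and its smoothing terms decay rapidly outside the sector. By Cauchy's formula, $\psi(\Delta)\in\calA$ if $\psi$ is holomorphic near the spectrum and in a sector at infinity, with polynomial growth. This element depends smoothly on parameters, and lies in $\calK$ if $\psi$ decays rapidly.

\subsection{The simplicial bicomplex}
For a closed simplex $\sigma$ of $L$, set $K_\sigma=p^{-1}(\sigma)$ and $U_\sigma=C^\bullet(K_\sigma)$, with the oriented simplices orthonormal. Let $e_x$ send a simplex $y$ to $xy$ if this is a simplex, and to zero otherwise. With $N_v$ as in the introduction, put $w=\prod_vt_v^{N_v}$ and $\theta_v=dt_v/t_v$. In the interior of $\sigma$ we have the mutually adjoint flat superconnections
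\begin{equation}\label{E:simp}
\begin{aligned}
 A'&=w\Big(d+\sum e_x\Big)w^{-1}=d-\sum\theta_vN_v+\sum t_{p(x)}e_x,\\
 A''&=w^{-1}\Big(d+\sum e_x^*\Big)w=d+\sum\theta_vN_v+\sum t_{p(x)}e_x^*.
\end{aligned}
\end{equation}
We couple them to $E_i$ by attaching to each simplex the space of flat sections over it. The operators $\pa,\delta,\Delta$ are defined as before.

Let $\sigma'$ be a face of $\sigma$. Sorting simplices by their set $y'$ of vertices outside $K_{\sigma'}$ gives
\begin{equation}\label{E:blocks}
 U_\sigma\ =\ U_{\sigma'}\oplus\bigoplus_{y'\ne\emptyset}U(y').
\end{equation}
We call the $U(y')$ \emph{blocks}. At points of $\sigma'$, both $\pa$ and $\delta$ preserve \eqref{E:blocks}. On a block, coupling to $E_i$ is just the tensor product with the space of flat sections over $y'$.

\begin{Lem}\label{L:blocks}
At every point of $\sigma'$ the blocks are acyclic. Hence the scalar operator $\Delta$ is positive definite on them.
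\end{Lem}
\begin{proof}
At a boundary point of $\sigma'$, a block is a sum of blocks for a smaller face. So consider an interior point. There $U(y')$ is isomorphic to the shifted augmented cochain complex of $\operatorname{lk}(y')\cap K_{\sigma'}$.

Put $\sigma''=p(y')$. We may assume that $\sigma$ is the join of $\sigma'$ and $\sigma''$. Let $z$ be an interior point of $y'$, and consider the direct limit of the groups $H^\bullet(O\setminus K_{\sigma''})$ over neighborhoods $O$ of $z$ in $K_\sigma$. Conical neighborhoods show that it is the cohomology of $\operatorname{lk}(y')\setminus K_{\sigma''}$, a space which deformation retracts onto $\operatorname{lk}(y')\cap K_{\sigma'}$. By local triviality, we may instead take $O$ to be the product of a convex subset of $\sigma$ and a ball. Then $O\setminus K_{\sigma''}$ is contractible.
\end{proof}

It follows that the cohomology has constant rank on closed simplices. Multiplication of cocycles by $w$, together with duality, identifies the cohomology bundles with \eqref{E:H}.

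In this case an element of $\calA$ is a pair of collections $(P_\sigma)$ of operator valued forms, polynomial in the $\theta_v$, with coefficients smooth on the closed simplices. We require that evaluating the coefficients at a point of a face $\sigma'$ gives
\[
 P_\sigma\ =\ P_{\sigma'}\oplus\bigoplus_{y'} P(y')\otimes1,
\]
with the same scalar $P(y')$ for $E_1$ and $E_0$. The ideal $\calK$ is defined by the vanishing of all $P(y')$. The algebra $\calA$ is stable under holomorphic functional calculus. It is also stable under brackets with \eqref{E:simp}, because for $v\notin\sigma'$ the operator $N_v$ is constant on each summand of \eqref{E:blocks}.

Set $\Str(P_1,P_0)=(\str gP_1-\str gP_0)_{g\in G}$. At points of $\sigma'$ the contributions of the blocks cancel, since only blocks with $gy'=y'$ contribute and the $E_i$ are locally isomorphic. Thus any coefficient of a monomial containing $\theta_v$ vanishes at $t_v=0$. So the poles disappear, the forms agree on faces, and $\Str$ takes values in $\Omega_G(B)$.

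\subsection{Bicomplexes}\label{SS:bi}
We also need finite direct sums of shifted copies of $V$, of $U$, and of pairs of finite rank bundles. For the last of these we put $\calA=\calK$. For a direct sum, $\calA$ consists of matrices whose entries between copies of the same bundle are as above. All other entries belong to $\calK$: they have smooth kernels, agree on faces, and vanish there on the blocks. We write $\equiv$ for equality modulo $\calK$.

All superconnections considered below differ from $A'$ by an element of $\calA$. They satisfy $d\Str P=\Str[A,P]$. A \emph{bicomplex} is a bundle of this kind with two flat superconnections $A',A''$, whose components of form degree $i$ have degrees $1-i$ and $i-1$ respectively. We keep the notation $\pa,\delta,\Delta,H',H''$.

Our two examples have the following properties.

(a) \emph{There is $\ell\in\calA$ such that $e^{s\ell}\in\calA$ represents $\Delta^s$ modulo $\calK$.} For $V$, take $\ell=\psi(\Delta)$, where $\psi(z)=\log\big(z/(1-e^{-\epsilon z})\big)$ and $\epsilon$ is small. For $U$, the requirement is that $\ell=\log\Delta$ on all blocks. Near an interior point of $\sigma'$, take zero on $U_{\sigma'}$ and the logarithm of the compression of $\Delta$ on the remaining simplices. This logarithm exists by Lemma~\ref{L:blocks}. Then use a partition of unity on $B$.

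(b) \emph{There is a family $h_0$ of degree $-1$ with $\pa h_0\pa=\pa$ and $h_0\calK\subset\calK$, and similarly for $\delta$.} Since the cohomology has constant rank, this follows from Hodge theory for auxiliary Hermitian metrics on the $E_i$.

\section{The Torsion of a Bicomplex}

In this section we define the torsion, compute it when $\Delta$ has a logarithm, and prove a formula for the torsion of a mapping cone.

\subsection{Chern-Simons forms}\label{SS:cs}
For a superconnection $A$, the form $\ch(A)=\sum_{j\ge1}\frac1{j!}\Str(A^{2j})_{[2j]}$ is closed. Its integral over the segment $A_s$ from $A_0$ to $A_1$ is
\[
 \cs(A_0,A_1)\ =\ \sum_{k\ge0}\frac1{k!}\int_0^1\Str\big((A_1-A_0)A_s^{2k}\big)_{[2k+1]}\,ds .
\]
Integrating $\ch$ over a filling of a closed polygon with vertices $A_1,\dots,A_m$ gives an even form $\beta(A_1,\dots,A_m)$. We orient the filling so that
\[
 d\beta=\cs(A_1,A_2)+\dots+\cs(A_m,A_1).
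\]
Modulo exact forms, $\beta$ is independent of the filling and additive in the polygon.

Suppose that all vertices are triangular with respect to a finite decomposition of $1$ into orthogonal idempotents of $\calA$. Then, by the trace property, $\cs$ and $\beta$ depend only on the diagonal parts. In particular, $\beta=0$ if on each diagonal summand the polygon lies in a segment.

\subsection{The higher determinant line}
Let $H=H^+\oplus H^-$ be a flat bundle of finite rank over $B$. Consider pairs $(u,\omega)$, where
\[
 u:\ H^+\oplus\CC[G]^m\longrightarrow H^-\oplus\CC[G]^m
\]
is an isomorphism and $\omega\in\Omega_G(B)$ is an even form modulo exact forms. The form $\cs(u)=\cs(\n,u^{-1}\n u)$, computed with the flat connections and ordinary equivariant traces, is closed.

Let $\calD(H)$ be the set of such pairs, modulo increasing $m$ and modulo the relation $(u_1,\omega)\sim(u_0,\omega+\int_0^1\cs(u_s))$ for homotopies $u_s$. Even forms act on $\calD(H)$ by addition, and $\calD(0)$ acts by direct sum. The \emph{curvature} $\curv(u,\omega)=\cs(u)+d\omega$ is well defined. For an element $x$ over $B\times[0,1]$, Stokes' formula gives
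\begin{equation}\label{E:hom}
 x|_{s=1}\ =\ x|_{s=0}+\int_0^1\curv(x).
\end{equation}

The elements of $\calD(0)$ with zero curvature form the usual geometric model of $K^0_G(B;\CC/\ZZ)$, and those of $\calD(H)$, if any, form a torsor over it. We need only one fact about this structure. If $x+\omega=x$, then $\omega$ is the integral of $\cs$ over a loop of isomorphisms. Hence $\omega$ is closed, and its class belongs to
\[
 \Lambda\ =\ \Big\{\sum_k(2\pi i)^{k+1}\ch_k(\xi)\ :\ \xi\in K^0_G(B)\Big\},
\]
where $\ch_k$ is the component of degree $2k$ of the topological equivariant Chern character. This character identifies $K^0_G(B)\otimes\CC$ with the even cohomology of $\Omega_G(B)$ \cite{AS}. So \emph{the group $\Lambda$ is discrete}.

We write $\ominus$ for the direct sum with the parity of the second summand reversed. A pair $(H_1,H_0)$ is treated as $H_1\ominus H_0$, and a pair of isomorphisms as $u_1\oplus u_0^{-1}$.

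\subsection{Bridges}
Let $V$ now be any bundle as in Subsection~\ref{SS:bi}, and let $H'$ be flat of finite rank. A \emph{reduction} of $V$ to $H'$ consists of:
\begin{itemize}
\item a decomposition $V=H'\oplus V'$, with the projection onto $H'$ in $\calK$;
\item an odd $F'\in\calA$ of form degree zero, which is zero on $H'$ and an involution on $V'$;
\item a connection $\n'$ which commutes with $F'$ and restricts to the given one on $H'$.
\end{itemize}
A \emph{bridge} $\grb$ is a pair of reductions, to $H'$ and to $H''$, such that $F'\equiv F''$.

\begin{Lem}\label{L:bridge}
A bridge determines an element $[\grb]\in\calD(H'\ominus H'')$ with curvature $\cs(\n',\n'')$, compatibly with direct sums and restriction of the base. This element does not change if we discard a direct summand of $\grb$ on which $F'=F''$ is invertible.
\end{Lem}
\begin{proof}
Put $H=H'\ominus H''$. The operator $F'$ and the identity of $H'$ give a parallel isomorphism
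\begin{equation}\label{E:uprime}
 u':\ V^+\oplus H'^-\longrightarrow V^-\oplus H'^+ .
\end{equation}
Define $u''$ similarly. Extending both by identity maps, we get
\begin{equation}\label{E:u}
 u=(u')^{-1}u'':\ H^+\oplus V^+\longrightarrow H^-\oplus V^+,\qquad u\equiv1.
\end{equation}
Extend connections on $V^+$ by the flat connection of $H$. The form $\omega_1=\beta(\n'',u^{-1}\n'u,u^{-1}\n''u)$, computed on $H^+\oplus V^+$, satisfies
\[
 d\omega_1\ =\ \cs(\n',\n'')-\cs(\n'',u^{-1}\n''u).
\]
Indeed, the first two sides of the triangle give the contributions of $V^-$ and $V^+$ to $\cs(\n',\n'')$.

It remains to replace $V^+$ by a trivial bundle of finite rank. Write $V^+$ as a direct summand of a trivial bundle. For a de Rham summand, use local trivializations, a partition of unity, and induction to $G$. For a simplicial summand, use $C^\bullet(K_\sigma,E_i)\subset C^\bullet(K,E_i)$. Extend $u$ by the identity; the extension is piecewise smooth because $u\equiv1$.

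Extend $\n''$ by the projected connection on the complement, and deform the result linearly to the trivial connection. Then deform $u$ linearly, through isomorphisms, to its compression to a sufficiently large finite dimensional invariant subspace, extended by the identity. Along both homotopies the form $\cs(\n,u^{-1}\n u)$ is closed. It is given by ordinary traces, since each term contains the smoothing factor $u^{-1}[\n,u]$. Let $\omega_2$ be its integral over the two homotopies, and let $\hat u$ be the final isomorphism. Set $[\grb]=(\hat u,\omega_1-\omega_2)$.

This element has the stated curvature. Two embeddings are homotopic in the sum of their targets, so any two sets of choices extend to a choice over $B\times[0,1]$. By \eqref{E:hom}, $[\grb]$ does not depend on them.

Finally, on a summand where $F'=F''$ is invertible, deform $\n'$ linearly to $\n''$. The supertraces involved vanish, since the operators commute with an odd involution. Afterwards $u=1$ and $\omega_1=0$ on this summand, so it can be absorbed in the complement used above.
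\end{proof}

\subsection{The construction of the torsion}\label{SS:constr}
Suppose first that the bicomplex is \emph{normalized}, that is, $\Delta\equiv1$. A \emph{splitting} of $\pa$ is an element $h\equiv\delta$ of degree $-1$ with
\[
 \pa h\pa=\pa,\qquad h\pa h=h,\qquad h^2=0.
\]
The elements $h_1\equiv\delta$ with $\pa h_1\pa=\pa$ form an affine space. With $h_0$ as in (b), it contains $\delta+h_0(1-\Delta)$. The formulas
\begin{equation}\label{E:retract}
 h_2=h_1\pa h_1,\qquad h=(1-\pa h_2)h_2
\end{equation}
retract this space onto the set of splittings. Hence splittings exist, and any two are homotopic.

The image of $\Pi=1-[\pa,h]\in\calK$ is identified with $H'$. Let $F'=\pa+h$, and let $\n'$ be the diagonal part of the connection $A'_{[1]}$ with respect to the idempotents $\pa h$, $\Pi$, $h\pa$. Since $[A'_{[1]},\pa]=0$, this is a reduction to $H'$. A splitting of $\delta$ gives a reduction to $H''$ in the same way. As $F'\equiv\pa+\delta\equiv F''$, we obtain a bridge $\grb$.

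\begin{Lem}\label{L:null}
$\cs(\n',A')=\cs(A'',\n'')=0$.
\end{Lem}
\begin{proof}
Both $A'$ and $\n'$ preserve the filtration
\begin{equation}\label{E:filt}
 \cdots\ \subset\ V^{<j}\oplus\Ker\pa|_{V^j}\ \subset\ V^{\le j}\oplus\pa V^j\ \subset\ \cdots,
\end{equation}
which is split by $h$. On the quotients $H'^j$ they coincide. The other quotients are acyclic two-term complexes. On these, $A'=\pa+\n'+a$ with $a$ a two-form of degree $-1$. By flatness, the square of $\n'+s(\pa+a)$ is $(1-s^2)(\n')^2$. This operator preserves the degree, while $\pa+a$ has no component of degree zero. So the supertraces vanish. For $A''$, reverse the grading.
\end{proof}

Put $\alpha=\cs(A',A'')$. By the lemma, the element
\begin{equation}\label{E:taunorm}
 \tau(A',A'')\ =\ [\grb]+\beta(\n',A',A'',\n'')
\end{equation}
has curvature $\alpha$. By \eqref{E:hom}, it does not depend on the splittings.

Now suppose that $\pa$ and $\delta$ agree modulo $\calK$ with those of a direct sum of our two examples. A \emph{normalizing path} is a smooth path $\gamma_s$ of invertible elements of $\calA$, of degree and form degree zero, such that
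\[
 \gamma_0=1,\qquad \gamma_s\delta\gamma_s^{-1}\equiv\delta\Delta^{-s}.
\]
By (a), one can take $\gamma_s=e^{sN\ell}$. Let $\alpha_\gamma$ be the form $\alpha$ of the bicomplex
\[
 \big(A'+ds\,\pa_s,\ \gamma_s(A''+ds\,\pa_s)\gamma_s^{-1}\big)
\]
over $B\times[0,1]$. Its restriction to $s=1$ is normalized, and $\gamma_1$ identifies the second cohomology bundle with $H''$.

\begin{Def}
The \emph{torsion} of the bicomplex $V$ is
\[
 \tau(V)\ =\ \tau(A',\gamma_1A''\gamma_1^{-1})-\int_0^1\alpha_\gamma\ \in\ \calD(H'\ominus H'').
\]
\end{Def}

The form $\alpha_\gamma$ is closed, so $\curv\tau(V)=\alpha$. To see that $\tau(V)$ is independent of the path, let $\tilde\gamma_s$ be another one. Conjugate $A''$ by $\gamma_{s'}\gamma_s^{-1}\tilde\gamma_s$ over the triangle $0\le s\le s'\le1$. Two of its sides give the two paths, and over the side $s'=1$ the bicomplex is normalized. Now apply \eqref{E:hom} and Stokes' formula.

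\subsection{Calculation of the torsion}
We say that a bicomplex is \emph{of Hodge type} if $\Delta$ has no negative real eigenvalues and $\pa,\delta$ vanish on its generalized kernel. This kernel is then identified with both $H'$ and $H''$. With its two flat connections and $F'=F''=0$, it forms a bridge $\grb_H$.

Put $\DD=[A',A'']$, a nilpotent perturbation of $\Delta$. Let $\PP$ be its spectral projection at $0$, and set
\begin{equation}\label{E:log}
 \log\DD\ =\ \int_0^\infty(\DD-1)(\DD+\mu)^{-1}(1-\PP)\,\frac{d\mu}{1+\mu}.
\end{equation}
Define $\calT$ by \eqref{E:T}, where $N$ is the degree operator.

\begin{Prop}\label{P:spec}
For a bicomplex of Hodge type, $\tau(V)=[\grb_H]+\calT$.
\end{Prop}
\begin{proof}
We first compare the curvatures, by a variant of the transgression formula of \cite{BL}. Put $Y=A''-A'$. Then $Y^2=-\DD$ and $(A'+sY)^2=s(1-s)\DD$, so
\begin{equation}\label{E:alpha}
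 \alpha\ =\ \sum_k\frac{k!}{(2k+1)!}\Str(Y\DD^k)_{[2k+1]}.
\end{equation}
We have $[A'+A'',Y]=0$ and $[A'+A'',N]=\sum_i(1-i)Y_{[i]}$. Hence, for an odd function $f$,
\[
 2\,d\Str\big(Nf'(Y)\big)_{[2k]}\ =\ \Str\big(Yf'(Y)-(2k+1)f(Y)\big)_{[2k+1]}.
\]
This identity is algebraic for rational $f$, and extends by integration to functions involving $\PP$ and \eqref{E:log}. Taking $f(Y)=Y\DD^k\big(\log\DD-\frac2{2k+1}\big)(1-\PP)$, we get
\[
 (2k+1)\,d\Str(N\DD^k\log\DD)_{[2k]}\ =\ \Str\big(Y\DD^k(1-\PP)\big)_{[2k+1]}.
\]
The operator $Y\PP$ has no component of form degree zero. Its component of form degree one is the difference of the two connections of $\grb_H$. Therefore $d\calT=\alpha-\curv[\grb_H]$, and both sides of the proposition have curvature $\alpha$.

By \eqref{E:hom}, we may now conjugate either superconnection along a path, as long as the bicomplex remains of Hodge type. Let $\Pi$ be the projection onto $\Ker\Delta$. The normalizing path $(\Delta+\Pi)^{sN}$ replaces $\Delta$ by $\Delta^{1-s}(1-\Pi)$. Along this path \eqref{E:log} converges in $\calA$, smoothly in $s$, by the functional calculus of Subsection~\ref{SS:dR}. So we may assume $\Delta=1-\Pi$, and use $\delta$ and $\pa$ as splittings.

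On $V'=\Ker\Pi$, choose a connection $\n$ commuting with $N$, $\pa$, and $\delta$, for example $\n'$. Let $\Theta=\n^2$. The superconnections
\begin{equation}\label{E:std}
 \n+\pa-\Theta\delta,\qquad \n+\delta-\Theta\pa
\end{equation}
are flat. We claim that $A'$ can be conjugated to the direct sum of the first one and a superconnection on $\Ker\Delta$. Write
\[
 A'=\big(\Pi A'\Pi\oplus(\n+\pa-\Theta\delta)\big)+a,
\]
and let $a_i$, $i\ge1$, be the component of $a$ of lowest form degree. Flatness gives $[\pa,a_i]=0$. Since $\Pi a_i\Pi=0$ and $\delta$ contracts $V'$, we have $a_i=[\pa,\xi]$ with $\xi\in\calA$ of form degree $i$. Conjugation along the path $1+s\xi$ removes $a_i$. The claim follows by induction, and the same argument applies to $A''$.

Now $[\grb]=[\grb_H]$ by Lemma~\ref{L:bridge}. It remains to show that $\calT$ and the form $\beta$ in \eqref{E:taunorm} are exact. On $\Ker\Delta$ the superconnections have no components of form degree zero, so $\ch$ depends only on their connection parts. Thus both forms vanish there.

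On $V'$ both forms vanish in degree $0$. By \eqref{E:std}, in degree $2k>0$ they are combinations of the supertraces of $\Theta^k\pa\delta$, $-\Theta^k\delta\pa$, and $N\Theta^k$. These three coincide, since $[\pa,\delta]=1$ and $[N,\pa]=\pa$. As $H'$ is flat, their common value is the Chern-Weil form $\Str\big(N(\n')^{2k}\big)$ of $V$. Its class does not depend on the degree preserving connection. It vanishes for the connection $A'_{[1]}$ of each basic example, which is a differential operator in the first case and is flat in the second.
\end{proof}

\subsection{The mapping cone}
Let $U$ and $V$ be the simplicial and de Rham bicomplexes. Let $f':(U,A')\to(V,A')$ and $f'':(V,A'')\to(U,A'')$ be morphisms of total degree zero which lie in $\calK$ and induce isomorphisms in cohomology. We use them to identify the cohomology bundles.

On $\calC=V\oplus U[1]$ we have the direct sum superconnections $A'_\oplus,A''_\oplus$ and the cone superconnections
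\[
 A'_\calC=A'_\oplus+f',\qquad A''_\calC=A''_\oplus+f''.
\]
The latter form an acyclic bicomplex.

\begin{Prop}\label{P:cone}
$\tau(V)=\tau(U)+\tau(\calC)+\beta(A'_\oplus,A''_\oplus,A''_\calC,A'_\calC)$.
\end{Prop}
\begin{proof}
By triangularity, $\cs(A'_\oplus,A'_\calC)=\cs(A''_\oplus,A''_\calC)=0$. So the two sides have the same curvature. The sum of normalizing paths for $U$ and $V$ is one for $\calC$. Hence we may assume that all three bicomplexes are normalized. Choose splittings for $U$ and $V$. They give bridges $\grb_U,\grb_V$ and connections $\n'_\oplus,\n''_\oplus$ on $\calC$.

The morphism $f'$ respects the filtrations \eqref{E:filt}. Thus $A'_\calC$ is triangular, and its diagonal summands are acyclic two-term complexes: those of $V$, those of $U[1]$, and the cones of the isomorphisms $H'^j_U\to H'^j_V$. Let $h_\gr$ be the sum of their contractions. Applying \eqref{E:retract} to $h_1=h_\gr[\pa_\calC,h_\gr]^{-1}$ gives a triangular splitting of $\pa_\calC$. The corresponding reduction is triangular, with diagonal part $(F'_\gr,\n'_\oplus)$, where $F'_\gr$ is the sum of $h_\gr$ and the diagonal part of $\pa_\calC$.

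Multiply the $(i,j)$ entries of this reduction by $s^{j-i}$, and add $ds\,(\pa_s+\frac12F'_s\,\pa_sF'_s)$ to its connection. We obtain a reduction over $B\times[0,1]$ which is triangular and has constant diagonal part. Its form $\cs(\n',A'_\calC)$ vanishes, as in Lemma~\ref{L:null}. Do the same for $A''_\calC$. Then \eqref{E:hom} gives
\[
 \tau(\calC)\ =\ [\grb_\gr]+\beta(\n'_\oplus,A'_\calC,A''_\calC,\n''_\oplus),
\]
where $\grb_\gr$ is the bridge formed by the two diagonal reductions.

On every diagonal summand, two vertices of the triangle $(\n'_\oplus,A'_\oplus,A'_\calC)$ coincide. So its form $\beta$ vanishes, and likewise for $A''$. By additivity of $\beta$, it remains to prove that
\begin{equation}\label{E:rot}
 [\grb_U]+[\grb_\gr]=[\grb_V].
\end{equation}

The left hand side is given by a bridge on $U\oplus V\oplus U[1]$. Let $\varsigma$ be the odd involution exchanging $U$ and $U[1]$. It anticommutes with $\Phi'=F'_U\oplus(-F'_U)$. Let $I'$ send $H'_U$ to $H'_V$ by the identity, send $H'_V$ to $H'_U$ by minus the identity, and vanish on the other summands. Put $J'=\frac\pi4\Phi'\varsigma+\frac\pi2I'$, and define $J''\equiv J'$ similarly.

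Conjugate the two reductions by the parallel automorphisms $e^{sJ'}$ and $e^{sJ''}$. At $s=1$ we obtain the sum of $\grb_V$ and a bridge with $F'=F''=-\varsigma$. Over $B\times[0,1]$ the connections acquire the terms $-ds\,J'$ and $-ds\,J''$. These are off-diagonal with respect to $U\oplus V\oplus U[1]$, while all other terms are diagonal. So the curvature of this bridge has no $ds$ component. Now \eqref{E:rot} follows from \eqref{E:hom} and Lemma~\ref{L:bridge}.
\end{proof}

\section{The Comparison of the Analytic and the Combinatorial Torsions}

Denote by $\tau_\an(E)$ and $\tau_K(E)$ the torsions of the de Rham and simplicial bicomplexes. By \eqref{E:H}, they belong to the same set $\calD(H'\ominus H'')$.

\begin{Lem}\label{L:inv}
Both torsions have zero curvature. The torsion $\tau_\an(E)$ is independent of the metric, and $\tau_{K^{(n)}}(E)=\tau_K(E)$.
\end{Lem}
\begin{proof}
Use \eqref{E:alpha}. In the de Rham case, $Y\DD^k$ is a scalar differential operator coupled to $E_i$, so $\alpha=0$. In the simplicial case, $(Y^{2k+1})_{[2k+1]}=(2\sum\theta_vN_v)^{2k+1}$ is diagonal, and again $\alpha=0$.

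By \eqref{E:hom}, it now suffices to interpolate over $B\times[0,1]$. For metrics this is clear. For subdivisions, form the cone over $K$ with the apex as first vertex, and take its twofold edgewise subdivision. The simplices which miss the apex triangulate $|K|\times[0,1]$, with ends $K$ and $K^{(2)}$. This construction is functorial, so it triangulates $p\times\mathrm{id}$.
\end{proof}

\begin{Thm}\label{T:main}
Let a finite group $G$ act on a smooth fiber bundle $p:X\to B$ of closed manifolds. For every pair $E=(E_1,E_0)$ of locally isomorphic equivariant flat complex vector bundles on $X$ and every triangulation $K\to L$ of $p$,
\[
 \tau_\an(E)\ =\ \tau_K(E).
\]
\end{Thm}

The proof occupies the rest of this section.

\subsection{The Whitney map}
Replace $K\to L$ by $K^{(n)}\to L^{(n)}$, and multiply the metric of $X$ by $n^2$. The simplices are now uniformly bi-Lipschitz to standard ones, and the fibers have uniformly bounded geometry. Here and below, ``uniformly'' refers to $n$, $\sigma$, and $b\in\sigma$.

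Truncate, mollify, and normalize the barycentric coordinates on $X$. This gives an equivariant smooth partition of unity $\{\phi_x\}$ with uniformly bounded derivatives. The barycentric coordinate of $x$ is uniformly bounded below on the support of $\phi_x$, and hence so is $t_{p(x)}$. The Whitney map
\[
 W(x_0\cdots x_j)\ =\ j!\sum_i(-1)^i\phi_{x_i}\,d\phi_{x_0}\cdots\widehat{d\phi_{x_i}}\cdots d\phi_{x_j}
\]
is a chain map $C^\bullet(K_\sigma)\to\Omega^\bullet(p^{-1}\sigma)$. Therefore $f'=Ww^{-1}$ is a morphism $(U,A')\to(V,A')$. By the support condition, $f'$ lies in $\calK$, and its kernel is uniformly bounded together with all derivatives. Let $f''$ be its adjoint.

Place each simplex at its barycenter, so that short operators make sense on the cone $\calC$. The identity \eqref{E:local} still holds for them. In the original metric, $f'$ and $f''$ have propagation $O(1/n)$. Coupled to $E_i$, they induce the identifications \eqref{E:H} by the de Rham theorem.

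The form $\beta$ in Proposition~\ref{P:cone} involves products of a bounded number of operators of propagation $O(1/n)$. So it vanishes for large $n$. With Lemma~\ref{L:inv}, this gives
\begin{equation}\label{E:reduce}
 \tau_\an(E)\ =\ \tau_K(E)+\tau(\calC).
\end{equation}

\begin{Lem}\label{L:gap}
The self-adjoint Laplacian $\Delta$ of the scalar cone $\calC$ is uniformly bounded below by a positive constant.
\end{Lem}
\begin{proof}
Call a uniformly bounded family of maps of Hilbert complexes an \emph{equivalence} if its Hilbert direct sum over every sequence of parameters induces an isomorphism in unreduced cohomology. Equivalences have the two-out-of-three property and are stable under uniformly bounded homotopies. By the open mapping theorem, cocycles in the cone of an equivalence have uniformly bounded primitives. This is the same as a uniform lower bound for the Laplacian.

By continuity we may take $b$ in the interior of $\sigma$. We must then show that the Whitney map $W_b:C^\bullet(K_\sigma)\to\Omega^\bullet(X_b)$ is an equivalence for the weighted norm $\|w(b)c\|$ on cochains.

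Choose a vertex $v$ of $\sigma$ with $t_v(b)\ge1/(\dim B+1)$. Filter the kernel of the restriction $C^\bullet(K_\sigma)\to C^\bullet(K_v)$ by the number of vertices outside $K_v$. The quotients are orthogonal sums of blocks for the face $v$. In orthonormal bases, their differentials are $t_v(b)$ times the coboundary. These blocks are acyclic by Lemma~\ref{L:blocks}, and have finitely many isomorphism types. Hence the restriction is an equivalence for the weighted norm. The same argument applies to the unweighted norm, which dominates the weighted one. So we may use the unweighted norm from now on.

Parallel transport along the segment from $v$ to $b$ identifies $X_v$ with $X_b$ by a uniformly bi-Lipschitz map. Integration along this segment gives a uniformly bounded homotopy between $W_b$ and $W_v$. Since $W_v$ factors through the restriction to $K_v$, we are left with the Whitney map $C^\bullet(K_v)\to\Omega^\bullet(X_v)$.

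That this is an equivalence is the $L^2$ de Rham theorem in bounded geometry, cf. \cite{Do}. To see it directly, form the square summable \v Cech-de Rham complex of the covers by open stars. It is exact in the \v Cech direction by the partition of unity. Open stars of simplices are uniformly bi-Lipschitz to a ball, so the $L^2$ Poincar\'e lemma applies uniformly in the other direction. By the collating formula \cite[\S9]{BT}, the resulting isomorphism is induced by $W_v$, up to signs.
\end{proof}

\begin{Lem}\label{L:small}
For large $n$, the Laplacian of $\calC$ coupled to $E_i$ has no spectrum in $(-\infty,0]$. The form $\calT_n$ of $\calC$, defined by \eqref{E:T}, is $O(n^{-m})$ for every $m$, uniformly in the barycentric coordinates of the simplices of $L^{(n)}$.
\end{Lem}
\begin{proof}
Let $\calH^s$ be the sum of the Sobolev space of forms for the rescaled metric and the space of square summable cochains. For $\mu\ge0$, let $R_\mu=(\Delta+\mu)^{-1}$ be the scalar resolvent. By Lemma~\ref{L:gap} and uniform elliptic estimates, $R_\mu$ is $O((1+\mu)^{-1})$ on $\calH^s$ and is uniformly bounded from $\calH^s$ to $\calH^{s+2}$.

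Fix a large integer $J$. Choose smooth functions $\chi_a$ on $X$, independent of $n$ and permuted by $G$, with $\sum\chi_a^2=1$. We require their supports to have diameter less than $r_0/(4J(\dim B+1))$ in the original metric. They act on cochains through their values at barycenters. Put
\[
 Q=\sum_a\chi_aR_\mu\chi_a,\qquad S=-\sum_a[\Delta,\chi_a]R_\mu\chi_a,
\]
so that $(\Delta+\mu)Q=1-S$. In the rescaled metric, the derivatives of $\chi_a$ are $O(1/n)$. Therefore
\begin{equation}\label{E:QS}
 \|Q\|_{\calH^s\to\calH^s}=O\big((1+\mu)^{-1}\big),\qquad \|S\|_{\calH^s\to\calH^{s+1}}=O(1/n).
\end{equation}

Each summand of $Q$ and $S$ is supported in a fixed ball, on which $E_i$ has a flat frame. So \eqref{E:QS} also holds for $Q_i=Q\otimes E_i$ and $S_i=S\otimes E_i$. The same bounds hold for any fixed number of derivatives in the barycentric coordinates of $\sigma$, taken in a fixed finite atlas of $p$. This follows from $\dot R_\mu=-R_\mu\dot\Delta R_\mu$.

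For large $n$, the operator $1-S_i$ is invertible. Then the coupled operator $\Delta_i+\mu$ is surjective. It has index zero, so it is invertible, and
\begin{equation}\label{E:Neumann}
 (\Delta_i+\mu)^{-1}\ =\ \Big(Q\sum_{j<J}S^j\Big)\otimes E_i\ +\ Q_i(1-S_i)^{-1}S_i^J.
\end{equation}
The last term is $O(n^{-J}(1+\mu)^{-1})$ as an operator from $\calH^s$ to $\calH^{s+J}$.

Insert \eqref{E:log} in \eqref{E:T} and expand in the form degree. We obtain finitely many words, each containing between $1$ and $\dim B+1$ resolvents. The other factors are $N$ and components of $Y$. Their number does not depend on $J$. They have propagation $O(1/n)$ and order at most one, and their coefficients in the $\theta_v$ are uniformly bounded with all derivatives.

Substitute \eqref{E:Neumann} in each word. The term without remainders is a short operator coupled to $E_i$. It contributes nothing, by \eqref{E:local} and \eqref{E:Str}. Every other term has order at most $m_0-J$ and trace norm $O(n^{m_0-J}(1+\mu)^{-1})$, where $m_0$ is independent of $J$. Here we use that the volume and the number of simplices are $O(n^{\dim X})$.

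Integration against $d\mu/(1+\mu)$ shows that the coefficients of $\calT_n$ in the $\theta_v$ are $O(n^{m_0-J})$, together with their derivatives. A coefficient of a monomial containing $\theta_v$ vanishes at $t_v=0$. By Taylor's formula, the coefficients in the $dt_v$ satisfy the same bound. Since $J$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
By \eqref{E:reduce}, Lemma~\ref{L:small}, and Proposition~\ref{P:spec},
\[
 \tau_\an(E)\ =\ \tau_K(E)+\calT_n
\]
for all large $n$. Both torsions have zero curvature, so $\calT_n$ is closed. The classes of any two of these forms differ by an element of the discrete group $\Lambda$. A fixed cycle in $B^g$ consists of $O(n^{\dim B})$ simplices, so these classes tend to zero by Lemma~\ref{L:small}. Hence they vanish for large $n$, and $\calT_n$ is exact. \hfill$\square$

\section{The Relationship with the Cappell-Miller, Farber-Turaev, and Bismut-Lott Torsions}

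In this section we specialize Theorem~\ref{T:main}, first to a single manifold and then to unitary bundles.

\subsection{The torsion over a point}
Let $B$ be a point and $X=M$. For a finite dimensional bicomplex $C$, let $\det u(C)$ be the determinant of \eqref{E:u}, viewed as a map $\Det H^+\to\Det H^-$. Let $E$ now be a single equivariant flat bundle. For large $\lambda$, put
\begin{align*}
 \tau_E&=\det u\big(\Omega^\bullet_{[0,\lambda]}(M,E)^G\big)\cdot\prod_j\Det\big(\Delta_{(\lambda,\infty),j}\big)^{(-1)^jj},\\
 \tau_{K,E}&=\det u\big(C^\bullet(K,E)^G\big).
\end{align*}
The intervals refer to absolute values of eigenvalues of $\Delta$, and the $\zeta$-regularized determinants are taken on invariant $j$-forms. Other isotypic components are obtained by tensoring $E$ with a representation of $G$. The ratio $R(E)=\tau_E/\tau_{K,E}\in\CC^*$ is multiplicative under direct sums.

For a locally isomorphic pair, use the normalizing path which is $1$ on the small spectral subspace and $\Delta^{sN}$ on the large one. Then $\alpha_\gamma=-\Str(N\log\Delta_{(\lambda,\infty)})\,ds$, and the large part of the bridge can be discarded. The function $\Str(N\Delta_{(\lambda,\infty)}^{-s})$ is entire. For large $\operatorname{Re}s$ it is a difference of ordinary supertraces, so its derivative at $0$ is given by $\zeta$-determinants.

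Hence the map $(u,\omega)\mapsto\det(u^G)\exp\big(|G|^{-1}\sum_g\omega_g\big)$, which is well defined on $\calD(H)$, sends $\tau_\an$ to $\tau_{E_1}/\tau_{E_0}$. It sends $\tau_K$ to $\tau_{K,E_1}/\tau_{K,E_0}$. Theorem~\ref{T:main} therefore gives
\begin{equation}\label{E:RR}
 R(E_1)=R(E_0)\qquad\text{if $E_1$ and $E_0$ are locally isomorphic.}
\end{equation}

The next lemma, an application of the Brauer lift, provides a partner for every $E$.

\begin{Lem}\label{L:Brauer}
For every equivariant flat bundle $E$ on a closed $G$-manifold, there are equivariant flat bundles $F_1,F_0$ with finite holonomy such that $E\oplus F_1$ and $F_0$ are locally isomorphic.
\end{Lem}
\begin{proof}
We may assume that the quotient is connected. Then $E$ is given by a representation of the orbifold fundamental group, which is finitely generated. Its image lies in $GL_m(A)$ for a finitely generated ring $A\subset\CC$ containing $1/|G|$ and the $|G|$-th roots of unity. The quotient of $A$ by a maximal ideal is a finite field $\mathbb F$, and reduction is injective on these roots of unity. Extend the inverse of this reduction to an embedding $\iota:\overline{\mathbb F}{}^*\to\CC^*$.

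By Green's theorem \cite[Theorem~1]{Gr}, the function on $GL_m(\mathbb F)$ which sends a matrix with eigenvalues $\lambda_j$ to $\sum\iota(\lambda_j)$ is a virtual character. Write its pullback as $F_0-F_1$. It agrees with the character of $E$ on elements of order dividing $|G|$, and hence on all stabilizers.
\end{proof}

\begin{Thm}\label{T:point}
Let a finite group $G$ act on a closed manifold $M$, and let $E$ be any equivariant flat complex vector bundle. Then $R(E)$ is a positive real number, which depends on $E$ only through its isotropy representations. If $M$ is oriented and odd-dimensional and $G$ preserves the orientation, then
\[
 \tau_E\ =\ \tau_{K,E}.
\]
\end{Thm}
\begin{proof}
By \eqref{E:RR} and Lemma~\ref{L:Brauer}, $R(E)=R(F_0)/R(F_1)$. The bundles $F_i$ are unitary. So $R(F_i)$ is the square of the ratio of the Ray-Singer and Reidemeister metrics on $\Det H^\bullet(M,F_i)^G$, and is positive.

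For the last statement we use the theorem of Lott-Rothenberg \cite{LR} and L\"uck \cite{Lu}. It concerns a finite group of orientation preserving isometries of a closed oriented odd-dimensional manifold. It states that, on each isotypic component, the Ray-Singer metric equals the Reidemeister metric of an equivariant triangulation with orthonormal simplices. Applying it to a finite equivariant covering which trivializes $F_i$, we get $R(F_i)=1$.
\end{proof}

\subsection{Relationship with the Cappell-Miller torsion}
Let $M$ be oriented of dimension $2r-1$, and let $G$ preserve the orientation. For the chirality operator $\Gamma$ of \cite{BK} we have $\delta=\Gamma\n\Gamma$ and $\Delta=\calB^2$. The operator $\Gamma$ identifies $H''$ with $H'=H^\bullet(M,E)^G$, reversing the parity. So $\tau_E$ becomes a bilinear form on $\Det H'$.

For a finite dimensional complex $C$ with cohomology $H'$, the determinant of \eqref{E:uprime} gives an isomorphism $\varphi:\Det C\to\Det H'$. It is Milnor's isomorphism, up to a sign depending only on dimensions. Suppose that $C$ is a bicomplex, and that $\gamma$ is a parity reversing isomorphism of $(C,\delta)$ onto another complex with cohomology $H'$. Then $u''$ is the inverse of the map \eqref{E:uprime} of that complex. Consequently $\det u(C)$ is the bilinear form characterized by
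\begin{equation}\label{E:char}
 \tau\big(\varphi(c),\varphi(\gamma c)\big)=1\qquad\text{for every basis $c$ of $C$}.
\end{equation}
Here a sign depending only on $\dim H'$ has been absorbed, once and for all, in the identification of lines.

First take $\gamma=\Gamma$, and a basis whose odd part is the image under $\Gamma$ of its even part. Then \eqref{E:char} is the normalization $\tau_\Gamma(\rho_\Gamma)=1$ of \cite{BK}. Thus $\tau_E$ is the torsion quadratic form of \cite{BK}, constructed from invariant forms.

Next, write the $L^2$ pairing of $j$-forms as $\kappa_j\int\omega\wedge\Gamma\eta$, where $\kappa_j^4=1$. Define a map $\Gamma_K$ from cochains of $K$ to cochains of the dual cell complex by the same formula, with the intersection pairing in place of the integral. Then $\Gamma_K\delta=\pa\Gamma_K$, and $\Gamma_K$ induces the same identification of $H''$ with $H'$ as $\Gamma$ does. So Theorem~\ref{T:point} reads
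\begin{equation}\label{E:PR}
 \tau_E\big(\varphi(c),\varphi(\Gamma_Kc)\big)\ =\ 1\qquad\text{for every basis $c$ of $C^\bullet(K,E)^G$}.
\end{equation}
In other words, $\tau_E$ is the Poincar\'e-Reidemeister scalar product of the orbifold $M/G$. Since $\tau_E$ is dual to the Cappell-Miller torsion, this is the equivariant form of \cite[Conjecture~5.6]{BK}.

\subsection{Relationship with the Farber-Turaev torsion}
For trivial $G$, \eqref{E:PR} is the theorem of \cite{CM}, up to sign conventions. We check that it determines the constant in \eqref{E:BK}:
\begin{equation}\label{E:R}
 R\ =\ (-1)^{\,r\cdot\rank E\cdot\sum_{j<r}b_j(M)}.
\end{equation}

Let $c$ be a basis given by $\eps$ and by ordered oriented simplices. Let $c_0$ be the corresponding basis for the trivial line bundle, and let $\rho_\gro$ be the Farber-Turaev torsion of that bundle. Then
\[
 \varphi(c)\ =\ \pm\big(\varphi(c_0)/\rho_\gro\big)^{\rank E}\rho_{\eps,\gro}.
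\]
For fixed $E$, the sign depends only on the numbers of cells. It does not change when a cancelling pair of cells is added, so it is the same for the dual cell complex. There $\eps$ is replaced by the dual Euler structure $\eps^*=\eps-c(\eps)$, cf. \cite{FT}. Applying \eqref{E:PR} to $E$ and to the trivial bundle, we get
\[
 \tau_E(\rho_{\eps,\gro},\rho_{\eps^*,\gro})\ =\ \tau_\CC(\rho_\gro,\rho_\gro)^{\rank E},\qquad |\tau_\CC(\rho_\gro,\rho_\gro)|=1.
\]
Since $\Gamma$ is $i^r$ times a real operator, $\tau_\CC$ has the sign $(-1)^{r\sum_{j<r}b_j(M)}$ on real elements. Finally, in the conventions of \cite{BK} we have $\rho_{\eps,\gro}=e^{2\pi i\langle\Arg_\n,c(\eps)\rangle}\rho_{\eps^*,\gro}$. This proves \eqref{E:R}.

The sign \eqref{E:R} has to be inserted in \cite[Conjecture~4.6 and Theorem~4.8(ii)]{BK}. For example, on the circle with monodromy $-1$ we have $\tau(1)=1/4$ and $\rho_{\eps,\gro}=\pm2$. The class $c(\eps)$ is odd, so $R=-1$.

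\subsection{Relationship with the Bismut-Lott torsion}
We return to a general base and assume that $E_1$ and $E_0$ are unitary. Both bicomplexes are then of Hodge type. Denote their forms \eqref{E:T} by $\calT_\an$ and $\calT_K$. In degree $0$, the form $\calT_\an$ is given by the Ray-Singer torsion, as above.

In degree $2k>0$, the difference of the equivariant torsion forms of $E_1$ and $E_0$, as defined in \cite{BL,BG}, is a universal non-zero multiple of the value at $s=0$ of
\[
 \int_0^\infty t^{s-k-1}\Str\big(N(1-2t\DD)e^{-t\DD}\big)_{[2k]}\,dt .
\]
The supertrace vanishes to all orders at $t=0$, because the $E_i$ are locally isomorphic. The image of $\PP$ contributes a polynomial in $t$, which does not affect the analytic continuation. So the integral equals
\[
 (2k+1-2s)\,\Gamma(s-k)\,\Str\big(N\DD^{k-s}(1-\PP)\big)_{[2k]},
\]
where $\Gamma$ is now Euler's function. This expression is regular at $s=0$, so its value there is $(-1)^{k+1}\frac{2k+1}{k!}\Str(N\DD^k\log\DD)_{[2k]}$. Thus, up to normalization in each degree, $\calT_\an$ is the difference of the equivariant analytic torsion forms.

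Join the simplicial Hodge metric on $H'$, at $s=0$, to the $L^2$ metric, at $s=1$. Let $\n^*$ be the adjoint of the flat connection $\n$ of $H'$ over $B\times[0,1]$.

\begin{Cor}\label{C:BL}
If $E_1$ and $E_0$ are unitary and locally isomorphic, then
\[
 \calT_\an\ =\ \calT_K-\int_0^1\cs(\n,\n^*)\qquad\text{modulo exact forms}.
\]
\end{Cor}
\begin{proof}
Let $\omega$ be the difference of the two sides. By Theorem~\ref{T:main}, Proposition~\ref{P:spec}, and \eqref{E:hom}, it is closed and its class lies in $\Lambda$. Since $Y$ is skew-adjoint and $\DD$ is self-adjoint, the component of $\omega$ of degree $2k$ satisfies $\overline{\omega_g}=(-1)^k\omega_{g^{-1}}$, cf. \cite[\S I]{BL}. Elements of $\Lambda$ satisfy this relation with the opposite sign. Hence the class of $\omega$ is zero.
\end{proof}

\end{document}
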